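# The cover time of random geometric graphs: sharp asymptotics from percolation to connectivity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find the first-order asymptotics of the cover time of the giant component of a random geometric graph on the torus, in every dimension $d\ge2$. For fixed supercritical mean degree, outside an at most countable set of values, the cover time divided by $n\log^2n$ converges to a constant. For growing mean degree the constant solves a geometric extremal problem. In the plane it equals $\pi/\sqrt3$ when the mean degree is $o(\log n)$. We also resolve the transition at the connectivity threshold, where the cover time is $(1+o(1))\,n\log n\log\log n$, and we show that the Cooper–Frieze formula needs an extra term in the plane.

## 1. Introduction

For a point set $X$, let $G(X)$ join the points at distance at most 1. Normalise volume $|\cdot|$ so that the unit ball $B$ has volume 1. Let $\omega$ be a Poisson process of intensity $\lambda$ on the $d$-dimensional flat torus of side $L$, and let $n$ be its expected number of points. Thus $\lambda$ is the mean degree of $G(\omega)$. A giant component appears at a constant $\lambda_c(d)$, and the connectivity threshold is $\lambda=\log n$.

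Let $\mathcal G$ be the largest component. Let $t_{\rm cov}$ be the expected time for simple random walk to visit all of $\mathcal G$ from the worst starting vertex. The symbol $\sim$ means that the ratio tends to 1 in probability as $n\to\infty$.

### Previous results

Martinez-Arevalo and Mitsche [MM], working in a cube, proved that $t_{\rm cov}=\Theta(n\log^2n)$ strictly between the two thresholds. They also proved $t_{\rm cov}=\Theta(n\log n)$ above connectivity in the plane, improving [AE]. They ask what happens at the connectivity threshold. They also ask for precise estimates below it, which they consider out of reach of current techniques.

To my knowledge, the only sharp constant known for $\lambda=O(\log n)$ is due to Cooper and Frieze [CF]. If $d\ge3$ and $\lambda=\alpha\log n$ with $\alpha>1$, then $t_{\rm cov}\sim\alpha\log\frac{\alpha}{\alpha-1}\,n\log n$.

For the planar lattice torus, the constant was found by Dembo, Peres, Rosen and Zeitouni [DPRZ]. For supercritical lattice percolation, Abe [A] found the order of the cover time. Schweiger and Zeitouni [SZ] determined the maximum of the free field on the planar cluster for $p$ close to 1, where rare vertices of large resistance do not affect it.

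### New results

For the process in $\mathbb R^d$, with Palm measure $\mathbb P^0$, define the following quantities.

- Let $m=\mathbb E^0[\deg 0;\ 0\leftrightarrow\infty]$.
- Let $p(t)$ be the probability that some finite component contains vertices $x\in B$ and $y$ with effective resistance $R(x,y)\ge t$.
- Let $g=0$ for $d\ge3$ and $g=1/(4\pi\sigma)$ for $d=2$. Here $\sigma$ is the effective conductivity
$$\sigma=\frac{\lambda}{2\pi}\inf_{f\text{ bounded}}\mathbb E^0\sum_{y\in\omega\cap B}\big(y_1+f(\omega-y)-f(\omega)\big)^2 .$$

Put
$$\psi(\kappa)=\max_{a\ge0}\,(a+g)(1-\kappa a)=\begin{cases}(1+\kappa g)^2/(4\kappa),&\kappa g<1,\\ g,&\kappa g\ge1.\end{cases}$$

**Theorem 1 (fixed mean degree).** There is a function $\kappa:(\lambda_c,\infty)\to(0,\infty)$ with one-sided limits and at most countably many discontinuities, such that at every continuity point
$$p(t)=e^{-\kappa t+o(t)}\qquad\text{and}\qquad t_{\rm cov}\sim m\,\psi(\kappa)\,n\log^2n .$$
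At a discontinuity, $t_{\rm cov}/(mn\log^2n)$ is asymptotically between $\psi(\kappa(\lambda))$ and $\psi(\kappa(\lambda-))$.

A *$k$-trap* is a closed set $Z\subset\mathbb R^d$ with bounded complement, such that some point in the unbounded component of $G(Z)$ is cut off from infinity by each of $k$ different edges. Let $v_k$ be the infimum of $|\mathbb R^d\setminus Z|$ over all $k$-traps.

**Theorem 2 (growing mean degree).** If $\lambda\to\infty$ and $\limsup\lambda/\log n<1$, then
$$t_{\rm cov}\sim n\lambda\,\max_{k\ge1}\,k(\log n-\lambda v_k).$$
If moreover $\lambda=o(\log n)$, then $t_{\rm cov}\sim\beta_d\,n\log^2n$, where $\beta_d>0$ depends only on $d$, and $\beta_2=\pi/\sqrt3$.

We have $v_1=v_2=1<v_3$. So for $\lambda=\alpha\log n$ with $1/v_3\le\alpha<1$, the cover time is asymptotic to $2\alpha(1-\alpha)n\log^2n$.

**Theorem 3 (the threshold and beyond).** Let $\lambda/\log n\to\alpha\in[1,\infty)$.

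(a) If $\alpha=1$ and $f=\lambda-\log n$, then
$$t_{\rm cov}\sim n\log n\cdot\max\Big\{\log\frac{\lambda}{\log(1+e^f)},\ -2f-2(d-1)\log\lambda\Big\}.$$

(b) If $\alpha>1$ and $H(a)=1-a+a\log a$, then
$$t_{\rm cov}\sim n\log n\cdot\max_{0<a\le1}\Big(\frac1a+\frac2\alpha\mathbf 1_{d=2}\Big)\big(1-\alpha H(a)\big).$$

In particular, for $\lambda=\log n+b\log\log n$,
$$t_{\rm cov}\sim\max\{1,\ 1-b,\ 2(1-d-b)\}\;n\log n\log\log n .$$
For $d\ge3$, part (b) is the Cooper–Frieze theorem. For $d=2$ the constant is strictly larger than theirs.

I do not treat the cube, whose boundary can change the constants. I have not proved that $\kappa$ is continuous, nor computed $\beta_d$ for $d\ge3$.

Sections 3 and 4 reduce the cover time to the tail of a local resistance. Sections 5–7 find that tail in the three regimes.

## 2. Preliminaries

Regimes I, II and III are those of Theorems 1, 2 and 3. We use the following conventions.

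- The error scale is $\Delta=\log n/\lambda$ in I and II, and $\Delta=1/\lambda$ in III.
- In II and III we set $m=\lambda$.
- In II we set $g=0$. In III with $d=2$ we set $\sigma=\lambda^2/8\pi$, so that $g=2/\lambda^2$.

Write $\mathcal E(w)=\sum_{xy}(w(x)-w(y))^2$ for the energy, and "whp" for "with probability tending to 1". Let $\ell=(\log n)^{10d}$. The *depth* $D(x)$ of a vertex is its effective resistance to the set of vertices outside $B(x,\ell)$.

### Potentials

Let $u$ be the potential of a unit current from $x$ to a grounded vertex or set. It changes by at most 1 along each edge. By the maximum principle, its superlevel sets are connected to $x$ and its sublevel sets to the sink. Its truncation to an interval of length $h$ has energy at most $h$. Hence, for all vertex sets $A,A'$,
$$\min_Au-\max_{A'}u\le R(A,A').\tag{1}$$

The next lemma is in the spirit of [BK]. Let $A_\xi=\{u>\xi\}$, and let $\partial$ denote the outer vertex boundary.

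**Lemma 4.** For $h\ge1$, every interval in $[0,u(x))$ of length $(h+1)(1+\log_2\#A_0)$ contains a level $\xi$ with $(\#\partial A_\xi)^2\le2\,\#A_\xi/h$.

*Proof.* Some subinterval $[a-1,a+h]$ satisfies $\#A_{a-1}\le2\#A_{a+h}$. Let $w$ be the truncation of $u$ to $[a,a+h]$. With $z$ ranging over the neighbours of $y$, Cauchy–Schwarz gives
$$\int_a^{a+h}\#\partial A_\xi\,d\xi=\sum_{y\in A_{a-1}}\max_z\,(w(z)-w(y))_+\le\sqrt{h\,\#A_{a-1}}.\qquad\square$$

### Two geometric facts

An induced path has boundedly many vertices in each unit ball. Let $\gamma$ be an induced path in $G(Z)$, and let $s>1$. For an edge $ab$ of $\gamma$, the *arm* at $a$ is the segment from $sa$ to $sa+0.6(s-1)(b-a)$. The *star* of $a\in Z$ is the point $sa$ together with its arms, if it has any. We call $a$ the *parent* of the points in its star.

**Lemma 5.** The two arms of an edge are at distance at most $(1-(s-1)/5)_+$. Stars of distinct non-adjacent points are at distance at least $1+(s-1)/10$.

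*Proof.* The first claim is immediate. For the second, let $r=\|c-a\|>1$ and project onto the line $ac$. An edge at $a$ advances towards $c$ by at most $r$. It advances by at most $r/2$ unless it ends at a neighbour of $c$. The same holds at $c$. If both edges end at a common neighbour, it is the same vertex of $\gamma$, and their advances are nonnegative with sum $r$. So the stars are at least $sr-0.6(s-1)\cdot\frac32r$ apart. $\square$

For compact nonempty $A$,
$$|(A+B)\setminus A|\ge1+c\min(1,\operatorname{diam}A).\tag{2}$$
Indeed, this set contains the two half-balls beyond the ends of a diameter. It also meets every hyperplane passing within $1/2$ of $A$ in $(d-1)$-volume at least $c$.

### Blocks

Tile space by congruent cubes, called blocks.

In regime I the side $b$ is a large constant. A block $Q$ is *good* if the graph in $Q$ has a component of diameter at least $b/10$, and the graph in the concentric cube of side $5b$ has exactly one such component. The probability of this tends to 1 as $b\to\infty$ ([PP]; [P, Prop. 10.13]). Let $\bar w(Q)$ be the value of a function $w$ at a chosen vertex of such a component in $Q$.

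In regimes II and III, blocks have a small fixed diameter $\varepsilon$. A block is *good* if it holds at least $\varepsilon$ times its expected number of points, and $\bar w(Q)$ is the average of $w$ over these points. A block is bad with probability at most $e^{-(1-\varepsilon')\lambda|Q|}$, where $\varepsilon'\to0$ as $\varepsilon\to0$.

Let $\mathcal E_Q$ denote the energy within a suitable bounded distance of $Q$. In all regimes,
$$\lambda^2|\bar w(Q)-\bar w(Q')|^2\le C\mathcal E_Q(w),\qquad \lambda|w(x)-\bar w(Q)|^2\le C\mathcal E_Q(w).\tag{3}$$
Here $Q,Q'$ are touching good blocks. The second bound holds for one end $x$ of any edge that meets $Q$ and lies in a component of diameter at least the block side. In regime I this is because the vertices are joined by paths of bounded length. In II and III it is because all the relevant pairs are adjacent.

We use the *detour argument* of Antal and Pisztora [AP]. Let $a_0=10\max(1,\operatorname{diam}Q)$. Form *clusters* by joining bad blocks at distance at most $a_0$. For a segment $I$, let $W(I)$ be the union of the clusters within $a_0$ of $I$. Let $\mathcal N(I)$ be the open $0.6a_0$-neighbourhood of $I\cup W(I)$.

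The set $\mathcal N(I)$ is connected. So each component of its complement has connected boundary, and this boundary meets only good blocks. A path between the ends of $I$ can therefore be rerouted along these boundaries. If $W(I)$ has $j$ blocks, this gives a path with $O(1+\operatorname{length}I+j)$ steps. There are at most $C^{1+\operatorname{length}I+j}$ possibilities for $W(I)$.

Together with the Peierls bound, this gives the following standard facts (see also [P, Ch. 10]).

**(P1)** In regime I, some finite component meeting $B$ has graph diameter at least $k$ with probability at most $Ce^{-ck}$, locally uniformly in $\lambda$. The component of the origin has exactly $k$ vertices with $\mathbb P^0$-probability at most $Ce^{-c\sqrt k}$.

**(P2)** On the torus, the following hold whp.

- All clusters have $O(\log n/\lambda)$ blocks.
- Every connected set of at least $C\log n/\lambda$ blocks is at least half good.
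- $\mathcal G$ is the only component of diameter at least $\log^2n$, and every point is within $C\log n$ of it.
- Vertices of $\mathcal G$ at distance $O(\log n)$ are at graph distance $O(\log n)$.

Thus $\mathcal G=\{D<\infty\}$ whp. Since depth is a local quantity, Chebyshev's inequality gives $2\#E(\mathcal G)\sim mn$.

## 3. Effective resistances

**Lemma 6.** Whp, for all $r\ge\sqrt\ell$ and all paths $\gamma,\gamma'$ of diameter at least $r$,
$$R(\gamma,\gamma')\le\begin{cases}C\lambda^{-2},&d\ge3,\\ C\lambda^{-2}\big(1+\operatorname{dist}(\gamma,\gamma')/r\big)^2,&d=2.\end{cases}$$
If $d=2$ and both paths cross an annulus with radii $r/10$ and $r/9$, then the bound $C\lambda^{-2}$ holds using only edges within bounded distance of that annulus.

*Proof.* Let $w=1$ on $\gamma$ and $w=0$ on $\gamma'$. We bound $\mathcal E(w)$ from below.

Let $d=2$. By (P2) and Menger's theorem, each such annulus contains $cr$ disjoint circuits of good blocks. Over the annulus, $\sum_Q\mathcal E_Q^{1/2}\le Cr\mathcal E^{1/2}$. By (3), $\bar w$ therefore oscillates by at most $C\mathcal E^{1/2}/\lambda$ on nine tenths of the circuits.

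A path crossing the annulus meets every circuit. For nine tenths of them it does so in a block with $\mathcal E_Q\le C\mathcal E/r\le C\mathcal E/\lambda$. In such a block, $\bar w$ is within $C\mathcal E^{1/2}/\lambda$ of the value on the path. This proves the last assertion.

In general, join $\gamma$ to $\gamma'$ by $O(1+\operatorname{dist}/r)$ annuli whose consecutive centres are $r/10$ apart. Circuits in consecutive annuli intersect, so we may add the oscillations.

Let $d\ge3$. Let $\tilde w(Q)$ be the value of $w$ at the vertex of $\mathcal G$ nearest to $Q$. By (P2), the energy of $\tilde w$ on the lattice of blocks is at most $C(\log n)^{d+1}\mathcal E(w)$.

Choose $k\asymp\sqrt\ell$ vertices $x_i\in\gamma$, with $x_i$ at distance between $2i$ and $2i+1$ from a fixed vertex. Let $Q_i$ be their blocks. The sum $\sum_i|w(x_i)-\tilde w(Q_i)|^2$ obeys the same bound. The Green function of the discrete torus is $O((1+\|z\|)^{2-d})$, so the empirical measure of the $Q_i$ has Green energy $O(k^{-1}\log k)$. Doing the same for $\gamma'$ gives $1\le C(\log n)^{d+1}\mathcal E(w)\,k^{-1}\log k$, which suffices. $\square$

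**Lemma 7.** Let $d=2$, in regime I or III, and fix $K>1$. Then $\sigma>0$. The conductance between $B(0,r)$ and the complement of $B(0,Kr)$ is $\sim2\pi\sigma/\log K$, uniformly in $\ell\le r\le L/10K$.

*Proof.* Let $w$ be the harmonic function on $\mathcal G$ equal to 1 inside the annulus's inner circle and 0 outside its outer circle. The conductance is $\mathcal E(w)$.

*Regime I.* We use the usual corrector argument (compare [F]). A minimising sequence $f_i$ in the definition of $\sigma$, for the direction $e_i$, gives an $L^2$ limit $j_i(x,y)$. This is a stationary divergence-free flow, and it vanishes on finite components. By orthogonality and isotropy, both $\frac12\sum_yj_i(x,y)(y-x)_k$ and $\frac12\sum_yj_i(x,y)j_k(x,y)$ have mean $\sigma\delta_{ik}$ per unit area.

For the upper bound, apply the ergodic theorem to the test functions
$$\phi(x/r)+r^{-1}\sum_i\partial_i\phi(x/r)f_i(\omega-x),$$
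where $\phi$ is a smooth approximation of the continuum potential. Lemma 6 then implies $\sigma>0$.

For the lower bound, consider a square of side $\delta r$ at distance at least $\sqrt\delta r$ from both circles. By the maximum principle, paths with $w\ge\max w$ and with $w\le\min w$, the extrema taken over the square, cross $c\log(1/\delta)$ disjoint annuli around it. By Lemma 6, the squared oscillation of $w$ on the square is at most $C/\log(1/\delta)$.

Let $V$ be a smooth vector field equal to $z/\|z\|^2$ for $\|z\|\ge1/2$. Put $\theta(x,y)=r^{-1}\sum_iV_i(\frac{x+y}{2r})j_i(x,y)$. Then
$$\operatorname{div}\theta(x)=\frac1{2r^2}\sum_{i,k}\partial_kV_i(x/r)\sum_yj_i(x,y)(y-x)_k+O\Big(r^{-3}\sum_{i,y}|j_i(x,y)|\Big).$$
Apply the ergodic theorem on each square and let $\delta\to0$. As $\operatorname{div}V$ is supported where $w=1$, we get $\sum_xw(x)\operatorname{div}\theta(x)\to2\pi\sigma$. The energy of $\theta$ in the annulus tends to $2\pi\sigma\log K$. Cauchy–Schwarz gives the lower bound.

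*Regime III.* The truncated logarithm gives the upper bound, by Chebyshev's inequality and the identity $\frac{\lambda^2}{2\pi^2}\int_Bz_1^2\,dz=\sigma$. Here $dz$ is Lebesgue measure.

Call a block *regular* if it has at least $1-\varepsilon$ times its expected number of points. This fails with probability at most $n^{-c}$, so whp all clusters of irregular blocks are bounded. Let $\Omega$ be their union with the holes filled in. Let $\tilde w(z)$ be the average of $w$ over the nearest block outside $\Omega$. Define
$$\mathcal Q(f,f')=\frac{\lambda^2}{2\pi^2}\iint_{\|z-z'\|\le1-2\varepsilon}(f(z)-f(z'))(f'(z)-f'(z'))\,dz\,dz'.$$
Pairs outside $\Omega$ contribute at most $(1-\varepsilon)^{-2}\mathcal E(w)$ to $\mathcal Q(\tilde w,\tilde w)$, by Jensen's inequality. The other pairs contribute at most $C_\varepsilon\mathcal E(w)$, by detours of bounded length.

Let $\phi=-\log\|z\|$. By the mean value property, $\mathcal Q(f,\phi)$ is the same for all compactly supported $f$ equal to 1 on $B(0,2)$. Slowly varying $f$ show that its value is $2\pi\sigma(1-2\varepsilon)^4$. Whp $\Omega$ covers a vanishing fraction of the annulus. Cauchy–Schwarz on the two kinds of pairs gives
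$$2\pi\sigma(1-O(\varepsilon))\le\sqrt{\mathcal E(w)\,2\pi\sigma\log K}+\sqrt{C_\varepsilon\mathcal E(w)\,o(\sigma)}.\qquad\square$$

The next estimate splits resistance into local terms and a logarithm. A model of this form was studied numerically in [MR].

**Proposition 8.** Whp, uniformly over $x,y\in\mathcal G$,
$$R(x,y)\le D(x)+D(y)+2g\log n+o(\Delta).$$
If $\|x-y\|\ge3\ell$, then also
$$R(x,y)\ge D(x)+D(y)+4g\log\|x-y\|-o(\Delta).$$

*Proof.* Let $u$ be the potential of the unit current from $x$ to $y$. Let $u^+(r)$ be its maximum outside $B(x,r)$, and $u^-(r)$ its minimum outside $B(y,r)$. By (1),
$$R(x,y)\le D(x)+D(y)+u^+(\ell)-u^-(\ell).$$
There is a path from $x$ to distance $r$ on which $u\ge u^+(r)$, and similarly at $y$. So (1) and Lemma 6 prove the upper bound for $d\ge3$.

For $d=2$ and $\ell\le r\le\|x-y\|/10$, they give
$$u^+(r)-u^+(2r)\le C\lambda^{-2},\qquad u^+(r)-\min_{B(x,3r)}u\le C\lambda^{-2}.\tag{4}$$
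For the first bound, the second path is any path from just outside $B(x,2r)$ to $y$ that avoids this ball. For the second bound, it is a path from the minimiser to $y$ on which $u$ stays at or below that minimum.

Fix a large $K$ and put $r_j=K^j\ell$. Let $J$ be maximal with $r_J\le\|x-y\|/100$, or $J=0$ if there is no such index. Lemma 6 gives $u^+(r_J)-u^-(r_J)\le C_K\lambda^{-2}$. In regime II, summing (4) gives a total of $O(\lambda^{-2}\log n)=o(\Delta)$, as required.

In regimes I and III, let $z$ be a grid point within distance 1 of $x$. Let $\rho_j$ be the resistance across the annulus around $z$ with radii $2r_j$ and $r_{j+1}/2$. By (1) and (4), for $j<J$,
$$u^+(r_j)-u^+(r_{j+1})\le\min\{\rho_j+C\lambda^{-2},\ C\lambda^{-2}\log K\}.$$
The $\rho_j$ are independent. By Lemma 7, each is within $g$ of $2g\log(K/4)$ with probability $1-o(1)$. So the probability of more than $\delta\log n$ exceptions is smaller than any power of $n$. Hence whp there are $o(\log n)$ exceptions for every $z$. Summing over $j$,
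$$u^+(\ell)-u^+(r_J)\le g\log n+C\Delta/\log K+o(\Delta).$$
Argue in the same way at $y$ and let $K\to\infty$.

For the lower bound, a unit flow from $x$ to $y$ crosses both balls of radius $\ell$ and all the annuli. These have disjoint edge sets, so their resistances add. When $g=0$ the two balls suffice. $\square$

## 4. From depths to cover times

Let $\eta$ be the Gaussian free field on a finite connected graph, so that $\mathbb E(\eta_x-\eta_y)^2=R(x,y)$. Let $\mathsf M=\mathbb E\max\eta$. Zhai [Z], sharpening [DLP], proved that
$$t_{\rm cov}=(1+o(1))\,\#E\cdot\mathsf M^2\quad\text{whenever}\quad\max R=o(\mathsf M^2).\tag{5}$$
The random cover time is then concentrated around this value, so Theorems 1–3 hold for it too. Put $\Gamma=g\log n$.

**Proposition 9.** Let $U=U_n\ge c\Delta\log n$. Suppose that the following hold for every $\delta>0$.

**(U)** Whp, $\max_{\mathcal G}D=o(U)$ and $(t+\Gamma)\log\#\{x\in\mathcal G:D(x)\ge t\}\le(1+\delta)U$ for all $t\ge0$.

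**(L)** There are $t=t_n\ge0$ and $N=N_n\to\infty$ with $(t+\Gamma)\log N\ge(1-\delta)U$, and a rule that marks vertices according to the configuration within distance $2\ell$. Each cube of side $\ell$ contains a marked vertex with probability at least $N(\ell/L)^d$. Whp all marked vertices satisfy $t\le D<\infty$.

Then $t_{\rm cov}\sim mnU$.

*Proof.* We show that (U) gives $\mathsf M^2\le(2+o(1))U$ and (L) gives $\mathsf M^2\ge(2-o(1))U$. The claim then follows from (5).

Both bounds use Proposition 8 and the Sudakov–Fernique inequality. The errors $o(\Delta)$ are absorbed by adding independent Gaussians of variance $o(\Delta)$. This changes an expected maximum by $o(\sqrt U)$.

*Upper bound.* Put $r_x=D(x)+\Gamma$, and compare $\eta$ with independent Gaussians of variances $r_x$. By (U), the $j$-th largest $r_x$ is at most $(1+\delta)U/\log j$. Hence
$$\mathsf M\le(1+\delta)\sqrt{2U}+\max_x\sqrt{r_x}\sum_jj^{-1-\delta}+o(\sqrt U).$$

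*Lower bound.* Fix $K$ and let $a=\lfloor N^{1/(d(K+1))}\rfloor$. Start with a cube of side $L/4$. For $K$ generations, choose inside each cube $a^d$ cubes that are $2a$ times smaller and separated by at least their own side.

Each final cube contains $c_K(L/\ell)^da^{-dK}$ cubes of side $\ell$ with independent marks. So it lacks a marked vertex with probability at most $e^{-c_Ka^d}$. Whp we can choose a marked vertex in every final cube.

Two chosen vertices whose ancestors first differ in generation $j$ are at least $c_KLa^{-j}$ apart. Since $dK\log a\le\log n$, their resistance is at least
$$2(t+\Gamma)(1-j/K)-o(\Delta).$$
Compare with the branching random walk having independent $N(0,(t+\Gamma)/K)$ increments in generations $1,\dots,K-1$. Choosing the best child at each step gives
$$\mathsf M\ge(1-o(1))(K-1)\sqrt{\frac{2(t+\Gamma)\log N}{K(K+1)}}-o(\sqrt U).$$
Let $K\to\infty$. $\square$

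## 5. Fixed mean degree

The main task is to show that $p(t)$ has an exponential rate. Two components cannot simply be joined in series, because their terminals may be buried deep inside them. Subadditivity fails for a similar reason for self-attracting walks [HH]. We first define the rate for components with accessible ends, and then compare by surgery.

### 5.1 Cables

Write $z=(z_1,z_\perp)$ and let $h\ge10$. The configuration in the slab $0\le z_1\le h$ contains a *cable* of span $h$ if the following hold.

- The *end zone* $\{0\le z_1\le1,\ \|z_\perp\|\le2\}$ contains exactly one point $a$, which lies within $1/8$ of $e_1/4$.
- The mirror-image condition holds at the other face, with a point $a'$.
- The component of $a$ in the slab is finite and contains $a'$. It has no other vertex within distance 1 of the faces.

Let $q(t,h)$ be the probability of a cable with $R(a,a')\ge t$. Cables in adjacent slabs join in series, so $q(t+t',h+h')\ge q(t,h)q(t',h')$. Define
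$$\kappa=\inf_{t>0,\,h}\frac{-\log q(t,h)}t,\qquad\tau=\inf_{t>0,\,h}\frac{-\log q(t,h)-\kappa t}h .$$
Both are finite and nonnegative, $\kappa$ is locally bounded in $\lambda$, and
$$q(t,h)\le e^{-\kappa t-\tau h}.\tag{6}$$

Concatenate copies of a nearly optimal cable confined to a bounded cylinder. At a constant cost in probability, we can empty the zones beyond both ends. Alternatively, we can empty one zone and join the other end to infinity, because good blocks percolate in a half-space. Hence
$$p(t)\ge e^{-(\kappa+o(1))t},\qquad\mathbb P(\exists x\in\omega\cap B:\ t\le D(x)<\infty)\ge e^{-(\kappa+o(1))t},\tag{7}$$
the second bound for $t\asymp\log n$. By (P1), $\kappa>0$.

By (P1) again, for large $t$, at least half of the probability of such a concatenation comes from cables whose ends are at graph distance at most $Ct$. Thin the process to intensity $\lambda'<\lambda$. A shortest path survives with probability at least $(\lambda'/\lambda)^{Ct}$, and thinning cannot decrease resistance. So $\kappa(\lambda)+C\log\lambda$ is nondecreasing on each compact interval, for a suitable $C$. Thus $\kappa$ has one-sided limits and at most countably many discontinuities.

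### 5.2 Making room

A component can be packed so tightly that no path fits through it. The next lemma magnifies space along a line, with little local distortion. It borrows the corrugation idea of Nash and Kuiper.

**Lemma 10.** For all $\eta>0$ and $S>1$ there is $T$ with the following property. For every closed subset $F$ of a line, there is a diffeomorphism $\Psi$ of $\mathbb R^d$ equal to the identity outside the $T$-neighbourhood of $F$. On each ball $B(z,100)$, it is within $\eta\varrho(z)$ of a similarity of ratio $\varrho(z)\in[1,T]$. Moreover $\varrho\ge S$ on $F$.

*Proof.* Let the line be the first axis. Let $\Theta(v)$ be the rotation by the angle $\vartheta\cos v$ in the $(e_1,e_2)$-plane, with $\vartheta$ small. Define $\mu>1$ by $\mu^{-1}=\frac1{2\pi}\int_0^{2\pi}\cos(\vartheta\cos v)\,dv$, and put
$$\phi(z)=\mu\int_0^{z_1}\Theta(v)e_1\,dv+\mu\,\Theta(z_1)z_\perp .$$
Then $\phi-\mathrm{id}$ is periodic in $z_1$, and it is $O(\vartheta)$ in $C^2$ on $\{\|z_\perp\|\le2\}$. Also $\nabla\phi=\mu\Theta(z_1)+O(\|z_\perp\|)$.

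Let $\chi_i$ be a smooth cutoff at scale $K^i$, equal to 1 within $K^i$ of $F$ and to 0 beyond $2K^i$. Set
$$\phi_i(z)=z+\chi_i(z)\big(K^i\phi(K^{-i}z)-z\big),\qquad\Psi=\phi_k\circ\dots\circ\phi_1 .$$
Each $\phi_i$ has derivative $\mathrm{Id}+O(\vartheta)$. So it is a diffeomorphism, and it preserves the $2K^i$-neighbourhood of $F$.

Let $i\le k$ be least with $\operatorname{dist}(z,F)<2K^i$. At each later stage $i'$, the current point is within $2K^{i'-1}$ of $F$. The derivative of $\phi_{i'}$ there is $\mu$ times a rotation, up to $O(1/K)$. Hence $\mu^{i-k}\nabla\Psi(z)$ is within $O(\vartheta+k/K)$ of a rotation. The second derivatives of $\Psi$ are $O_k(1/K)$. Choose $\vartheta$ small, then $k$ with $\mu^{k-1}\ge S$, and then $K$ large. $\square$

### 5.3 The surgery

**Proposition 11.** $p(t)\le\exp(-(\kappa(\lambda-)-o(1))t)$.

*Proof.* We turn the component into a cable at a slightly smaller intensity, by attaching two long leads. The leads are mostly made of cables that nearly attain (6), so their cost cancels.

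Fix a large integer $J$. Constants $C$ do not depend on $J$, and $o(t)$ refers to $t\to\infty$ with $J$ fixed.

*Step 1: choice of dilation.* Let $A$ be the component and $x,y$ the vertices in the definition of $p(t)$. Let $\gamma$ be a shortest path from $x$ to $y$.

The sum of $\prod_e(1-\|e\|)^{-1/2}$ over all $k$-step paths starting in $B$ has mean at most $C^k$. We also have (P1) and $p(t)\ge e^{-Ct}$. So we lose at most half of the probability by assuming that $A$ has graph diameter at most $Ct$ and that
$$\sum_{e\in\gamma}\log\frac1{1-\|e\|}\le Ct .$$

Let $\varepsilon_j=\exp(-2^j)$, and let $N_j$ count the edges of $\gamma$ longer than $1-2\varepsilon_j$. Then $\sum_{j=J}^{2J}2^jN_j\le Ct$. So $N_j\le N:=Ct/(J2^j)$ for some $j\in[J,2J]$. Fix the most likely such $j$, and call these edges *tight*. Put
$$\varepsilon=\varepsilon_j,\qquad s=1+\varepsilon,\qquad\lambda'=\lambda s^{-d}.$$
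Then $s\omega$ is a Poisson process of intensity $\lambda'$. Write $\kappa',\tau'$ for the constants at $\lambda'$. Fix a cable event at intensity $\lambda'$, confined to a bounded cylinder, with resistance at least $t_0$, span $h_0$ and probability
$$q_0\ge\exp(-\kappa't_0-(\tau'+1/J)h_0).$$

*Step 2: leads.* Shorten $\gamma$ by $O(\log^dt)$ steps so that $\|x-y\|\ge\log t$ and both end edges are longer than $1/2$. Each endpoint is then at least $0.4$ away from all edges not incident to it.

Choose segments $I_x,I_y$ of length $Ct$ that start within $0.01$ of $x,y$ and extend far beyond $A$. They point away from each other along the line $xy$, up to an angle $o(1)$. Their endpoints lie on a fixed fine grid.

We can arrange that only $o(t)$ vertices of $\gamma$ lie within $\log t$ of the segments. Indeed, try $t^{1/(4d)}$ directions spaced $t^{-1/(2d)}$ apart. The corresponding tubes are disjoint outside a ball containing $O(\sqrt t\log^dt)$ vertices of $\gamma$.

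Along each segment lay an induced path, a *lead*, starting at $x$ or $y$. Its $i$-th vertex is within $0.01$ of the point at distance $0.7i$ along the segment. It equals that point whenever the point is more than 2 away from $\gamma$. We require that each lead edge and each edge of $\gamma$ satisfy one of the following, for a constant $c_0>0$.

- They are at least $c_0$ apart.
- They meet at $x$ or $y$, at an angle of at least $c_0$.
- We have $d=2$, they cross, and the ends of each are at least $c_0$ from the other.

To achieve this, choose the vertices successively and uniformly in their balls, keeping each new vertex at least $c_1$ from $\gamma$. Only boundedly many edges of $\gamma$ are nearby, so a step fails with probability $O(c_1+c_0/c_1)<1$. The crossing points are separated by a constant, because distinct edges of an induced path approach each other only near their ends.

*Step 3: deformation.* Let $F$ be the set of points of $I_x\cup I_y$ within distance 10 of $\gamma$. Choose $S$ large and $\eta$ small in terms of $c_0$ and $\varepsilon$. Apply Lemma 10 to the two halves of $F$, which are far apart, and put $\Phi=s\Psi$. Let $F^+$ be the $(T+100)$-neighbourhood of $F$.

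Move each vertex $a$ to $\Phi(a)$. *Redraw* the lead edges, the tight edges, and the edges of $\gamma$ that meet $F^+$, by replacing each such edge $ab$ with two arms. The arm at $a$ runs from $\Phi(a)$ a fraction $0.6(1-1/s_a)$ of the way to $\Phi(b)$, where $s_a=s\varrho(a)$.

Locally these are the arms of Lemma 5, up to an error $O(\eta s_a)$. The margins in that lemma are at least $\varepsilon s_a/20$. Vertices more than 5 from $a$ have images more than $4s_a$ from $\Phi(a)$. So on each of the three paths:

- the two arms of an edge come within $1-\varepsilon/20$ of each other;
- the stars of non-adjacent vertices are more than $1+\varepsilon/20$ apart;
- the edges that are not redrawn have length at most $1-\varepsilon$.

Near $F$ the picture is magnified at least $S$ times. So a lead comes within distance 2 of the image of $\gamma$ only next to its starting point and, if $d=2$, inside well-separated discs of radius $cS$. Each disc meets the drawing in exactly two diameters, which cross at an angle bounded below.

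*Step 4: the network.* Divide $sI_x$ and $sI_y$ into intervals of length $h_0$. Over each interval put the cylinder of Step 1, with its radius increased by 2. Call this cylinder a *slot* if it is more than $2T+1000$ from $s\gamma$ and from the far ends of the segments. All but $o(t)$ intervals give slots. Let $M$ be the number of slots, so that $Mh_0\le Ct$.

Let $\Lambda$ be the union of the unit lattice cubes that lie within 10 of a dilated tight edge, or within a large constant of a non-slot interval. It has at most $CN+o(t)$ cubes, and it contains the 10-neighbourhood of $sF^+$. Delete all points of $s\omega$ in $\Lambda$ that do not belong to $\gamma$.

In each slot, replace the lead by a cable as in Step 1. Delete the old points in its end zones or adjacent to it. Attach the remaining pieces of the leads through points on the axis just outside the slots.

Consider the abstract network formed by the surviving edges of $sA$, the redrawn edges and the cables. Give zero resistance to the redrawn edges, to the edges of $\gamma$ incident to them, and to the attachments. Deletions do not decrease resistance, and shorting one edge decreases it by at most 1. So the far ends are connected, and the resistance between them is at least
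$$t+Mt_0-3N-o(t).\tag{8}$$

If $d=2$, remove the crossings one at a time. If one of the two diameters can be deleted without disconnecting the far ends, delete it. Otherwise both are cut-edges, say $ab$ and $a'b'$ in this order, and the network consists of three pieces in series. Replace the diameters by the disjoint chords $aa'$ and $bb'$. This reverses the middle piece and preserves the resistance. Thus (8) still holds.

Now sample the drawn segments outside the slots at spacing at most $1/2$, including their ends. This needs at most $2N+o(t)$ new points, all more than 2 from the complement of $\Lambda$. Each may be placed with tolerance $\varepsilon/100$. By Step 3, the resulting graph connects the far ends, and each of its additional edges joins points that are already shorted in the network.

After arranging the two end zones, we have a cable along the line joining the far ends. Its resistance is at least (8), and its span is $h\ge Mh_0-o(t)$.

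*Step 5: probability.* There are $e^{o(t)}$ choices of segments and slots. The tight edges lie in order along a path of length at most $Ct$, so their cubes can be chosen in at most $(Ct/N)^{CN}\le e^{Ct/J}$ ways. Fix the most likely choice of all these data.

Since $|\Lambda|\le Ct/(J2^j)+o(t)$ and $j\ge J$, a Poisson tail bound lets us also assume that $s\omega$ has at most $Ct/J$ points in $\Lambda$.

Apply the following operations to $s\omega$.

1. In $\Lambda$, delete each point with probability $1/2$ and add an independent Poisson process of intensity $\lambda'/2$.
2. In each slot, explore an independent Poisson process of intensity $\lambda'$. Reveal the end zones, and then, within the slot, the unit balls around all points discovered. Overwrite the configuration on the revealed region.

Both operations preserve the Poisson law, the second because the revealed region is a stopping set.

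The desired deletions occur with probability at least $2^{-Ct/J}$, and the cables occur with probability $q_0^M$. Condition on these outcomes, which determine the network. The added process then has a point in every tolerance ball, and none elsewhere, with probability at least
$$e^{-C|\Lambda|}(c\varepsilon^d)^{2N+o(t)}\ge e^{-Ct/J-o(t)}.$$
Several points in one ball do no harm, except near the two far ends, where we exclude this at constant cost.

By isotropy and (6),
$$p(t)\,e^{-Ct/J-o(t)}\,q_0^M\le\exp\big(-\kappa'(t+Mt_0-3N)-\tau'Mh_0+o(t)\big).$$
The terms $\kappa'Mt_0$ and $\tau'Mh_0$ cancel, leaving $p(t)\le\exp(-\kappa't+Ct/J+o(t))$. Let $J\to\infty$. $\square$

### 5.4 Proof of Theorem 1

The statement about $p(t)$ follows from (7) and Proposition 11.

Let $t=a\log n$ with $a>0$ fixed, and suppose that $t\le D(0)<\infty$. Outside a negligible event, $B(0,\ell)$ holds at most $\ell^{d+1}$ points. Lemma 4 with $h=\sqrt t$ gives a level $\xi\le t^{2/3}$ with
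$$\#\partial A_\xi\le\sqrt{2k}\,t^{-1/4},\qquad k=\#A_\xi .$$
Deleting $\partial A_\xi$ turns $A_\xi$ into a finite component. By (1), it contains a vertex at resistance at least $t'=t-t^{2/3}-1$ from the origin.

By the Mecke formula, each deleted point costs a factor of at most $\ell^C$. Using (P1),
$$\mathbb P^0(t\le D(0)<\infty)\le e^{-\ell}+\sum_k\ell^{C\sqrt k\,t^{-1/4}}\cdot C\min\{k\,p(t'),\ e^{-c\sqrt k}\}.$$
Since $\log\ell=O(\log t)$, the terms with $k>t^{9/4}$ are negligible. The remaining terms sum to at most $e^{o(t)}p(t')$.

So whp at most $n^{1-a\kappa(\lambda-)+o(1)}$ vertices of $\mathcal G$ have depth at least $a\log n$. A fine finite grid of values of $a$ gives (U) with $U=\psi(\kappa(\lambda-))\log^2n$.

For (L), mark the vertices with $a\log n\le D<\infty$. By (7) we may take $N=n^{1-a\kappa-o(1)}$. This gives (L) with $U=\psi(\kappa(\lambda))\log^2n$. The two bounds in the proof of Proposition 9 finish the proof. $\square$

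## 6. Growing mean degree

In regimes II and III, *link* two good blocks if they are at distance at most $1-2\varepsilon$. All their vertices are then adjacent. By (P2) and detours, whp all link-components but one have diameter $O(\log n/\lambda)$. Call the remaining one the *sea*. Every point is within $O(\log n/\lambda)$ of the sea.

**Lemma 12.** Whp, from the uniform measure on the vertices of any sea block, there is a unit flow to distance $2\ell$ with energy $o(\Delta)$.

*Proof.* In the graph of linked blocks, send a unit current from the block $Q$ to distance $3\ell$. Let $k_0=C\log n/\lambda$. Detours give a path of $O(k_0)$ links from $Q$ to distance $k_0$. So $A_\xi$ has diameter at least $k_0$ whenever $\xi\le u(Q)-Ck_0$.

The blocks meeting the outer boundary of the $0.6$-neighbourhood of $A_\xi$ form a connected set of size at least $c\max(k_0,\sqrt{\#A_\xi})$. Half of them are good, and these belong to $\partial A_\xi$. Lemma 4, with $h$ a large constant, now gives $u(Q)\le C(k_0+\log\ell)$.

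Spread the current on each link evenly over its $c\lambda^2$ or more edges. The energy becomes $O(\lambda^{-2}(k_0+\log\ell))=o(\Delta)$. $\square$

### 6.1 The trap volumes

By (2), $v_1\ge1$ and $v_3>1$. Remove the open ball of radius $1+3\varepsilon$ and restore the points $0$, $2\varepsilon e_1$ and $(1+2\varepsilon)e_1$. This shows that $v_1=v_2=1$.

A straight path in an empty tube gives $v_k\le Ck$. Conversely, the $k$ cut-edges of a trap lie on an induced path. The balls of radius $1/2$ about their midpoints are essentially empty and have bounded overlap. So $v_k\ge ck$.

It follows that $U:=\max_kk(\log n-\lambda v_k)\asymp\Delta\log n$, and that a maximiser satisfies $k\asymp\Delta$.

### 6.2 Condition (L)

Take a maximiser $k$ and a $k$-trap $Z$ with $|Z^c|\le(1+\varepsilon)v_k$ and trapped point 0. The set cut off by the last cut-edge has diameter $O(k)$, by the slicing argument for (2). So we may assume that $Z^c\subset B(0,Ck)$.

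Apply the detour argument with blocks of diameter $1/10$, calling a block good if it meets $Z$. There are $O(k)$ bad blocks. We obtain an induced path $\gamma$ of length $O(k)$ from 0 to distance $2Ck$.

Apply Lemma 5 with $s=1+\varepsilon$. Move the centres and tips of the stars along $\gamma$ one at a time, by at most $\varepsilon/100$, so that all their mutual distances differ from 0 and 1 by at least a small $c_\varepsilon$. Extract an induced path $\gamma'$ from the first star to the last.

Require exactly one Poisson point within $c_\varepsilon/3$ of each vertex of $\gamma'$, and no other point outside $sZ$. For large $\lambda$, this has probability at least $\exp(-\lambda v_k-C\varepsilon\lambda k)$.

On this event, adjacent points have equal or adjacent parents. Each star is a clique and $\gamma'$ is induced, so exactly one edge lies above each cut-edge of $Z$. Hence the first vertex has depth at least $k$. Its depth is finite with conditional probability at least $1/2$, because good blocks percolate beyond the last vertex.

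This proves (L), with $t=k$ and $\log N=\log n-\lambda v_k-O(\varepsilon\log n)$.

### 6.3 Condition (U)

Let $x\in\mathcal G$, and let $y$ be a vertex in the nearest sea block. Let $I$ join the centres of their blocks. Put $W=W(I)$, and let $F$ be the closure of its complement. Everything relevant is local, so we work in $\mathbb R^d$.

A Peierls bound shows that whp, for all $x$, the set $W$ has $O_\varepsilon(\Delta)$ blocks. Since $\Delta=o(\log n)$, there are $n^{1+o(1)}$ possible pairs $(I,W)$.

A *route* is a sequence of points of $F\cup\omega$. A step is *free* if it has length at most $1-2\varepsilon$ and at least one end in $F$. Every other step must be an edge of $G(\omega)$, and costs 1. Let $k=k(x)$ be the least cost of a route from $x$ to $y$. We claim that
$$D(x)\le k+o(\Delta),\qquad\text{and}\qquad v_k\le(1+6\varepsilon)^d|W|\ \text{ if }k\ge1.\tag{9}$$

*The first claim.* By detours, an optimal route can be kept in the closure of $\mathcal N(I)$, where every point of $F$ lies in a good block. After shortcuts, it has at most two points of $F$ in each block. So it has $O_\varepsilon(\Delta)$ free steps.

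Replace each point that is not a vertex by a vertex in its block. The ends of a free step then have $c_\varepsilon\lambda$ common neighbours, so their resistance is $O_\varepsilon(1/\lambda)$. The triangle inequality and Lemma 12 give the claim.

*The second claim.* Let $\varphi(z)$ be the least cost from $x$ to $z$, capped at $k$. Then $\varphi=k$ near infinity. Apply Lemma 5, with $s=1+6\varepsilon$, to an induced path of $G(\omega)$ from $x$ to distance $\ell$. Let $X\ni sx$ be a minimal set of centres and tips such that $sx$ is joined to infinity in $G(sF\cup X)$.

Give each point of $sF\cup X$ the $\varphi$-value of its parent. This value changes by at most 1 along each edge. It does not change along an edge with an end in $sF$, because the parents are then within $(1+3.6\varepsilon)/s\le1-2\varepsilon$. So it changes along at least $k$ edges of a simple path from $sx$ to infinity.

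By minimality, every such path visits all of $X$, and does so in the same order. A path avoiding one of these $k$ edges would therefore join its ends through $sF$ alone, which is impossible. Hence $sF\cup X$ is a $k$-trap. This proves (9).

Whp each block holds $O(\log n)$ vertices. By (9) and Markov's inequality, whp for all $k\ge1$,
$$\#\{x:k(x)\ge k\}\le n^{1+o(1)}\exp\big(-(1-\varepsilon')(1+6\varepsilon)^{-d}\lambda v_k\big).$$
Only values $k\le C\Delta$ occur, with $C$ independent of $\varepsilon$. Taking $\varepsilon$ small gives (U). Proposition 9 now proves the first formula of Theorem 2.

### 6.4 The constant $\beta_d$

That formula reads $t_{\rm cov}\sim\Xi(\log n/\lambda)\,n\log^2n$, where $\Xi(y)=y^{-2}\max_kk(y-v_k)$.

Take continuity points $\lambda_i\to\infty$ of $\kappa$, and let $c_i$ be their constants in Theorem 1. For every sequence $y_i$ growing fast enough, both theorems describe $t_{\rm cov}$ along $\log n_i=\lambda_iy_i$. So $\Xi(y_i)-c_i\to0$ for all such sequences. Hence $\Xi$ has a limit $\beta_d$ at infinity.

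For $d=2$ we show that $v_k/k\to\sqrt3/(4\pi)$, which gives $\beta_2=\pi/\sqrt3$. Areas below are Lebesgue areas, equal to $\pi|\cdot|$.

*Upper bound.* Snake through a $j\times j$ rhombus of the triangular lattice with spacing $1+\varepsilon$. On each step, put the two points at distance $\varepsilon/2$ from its ends. These points form an induced path with $2j^2-2$ vertices. Remove the rest of the 2-neighbourhood of the rhombus, and lead one end of the path out. The area removed is $(1+\varepsilon)^2\frac{\sqrt3}2j^2+O(j)$.

*Lower bound.* The cut-edges of a $k$-trap split off $k$ bounded classes in series. Call a class *thin* if it consists only of ends of these edges.

For a class that is not thin, consider its points that are not such ends. They are more than 1 away from all points of $Z$ outside the class. By (2), their empty collar of width $w=1-1/\sqrt3$ has area at least $\pi w^2>\sqrt3/4$. These collars are disjoint.

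At least half of the thin classes have indices of the same parity. Choose a point in each of these. The chosen points are more than 1 apart. The discs of radius $1/\sqrt3$ about them are essentially empty and avoid the collars.

We finish with Thue's argument. No three of the discs overlap. So the part of each disc in its Voronoi cell consists of sectors and of isosceles triangles with apex angle at most $\pi/3$. Its area is therefore at least $\sqrt3/2$, the area of the inscribed hexagon.

Altogether the area removed is at least $k\sqrt3/4$. This completes the proof of Theorem 2. $\square$

## 7. The connectivity threshold

Call a vertex *anchored* if it is within $1-2\varepsilon$ of a sea block. Such a vertex has degree at least $c_\varepsilon\lambda$. By Lemma 12, it sends a unit flow to distance $2\ell-2$ with energy $O_\varepsilon(1/\lambda)$.

**Lemma 13.** In regime III, for each $\delta>0$ and all small enough $\varepsilon$, the following holds whp. Of any two vertices at distance between $\delta$ and 10, at least one is anchored.

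*Proof.* Suppose that neither is anchored. Let $A$ consist of the two vertices and all link-components within $1-2\varepsilon$ of them. These components are not the sea, so $A$ has bounded diameter.

The set $(A+(1-2\varepsilon)B)\setminus A$ is covered by bad blocks. By (2), its volume is at least $(1-2\varepsilon)^d(1+c\delta)$. The probability that some ball of bounded radius contains this much bad volume is at most
$$C_\varepsilon n\exp\big(-(1-\varepsilon')(1-2\varepsilon)^d(1+c\delta)\lambda\big)\to0.\qquad\square$$

All marks below go to vertices of a prescribed degree $j\ge1$, and depend only on the configuration within distance 3. Any bounded ball contains $O(j)$ marked vertices. So the number $Y$ of marks in a cube satisfies $\mathbb EY^2\le Cj\,\mathbb EY+(\mathbb EY)^2$. In each case below $\mathbb EY\le1$ for cubes of side $\ell$. In (L) we may therefore take
$$N=\frac{cn}j\,\mathbb P^0(0\text{ is marked}).\tag{10}$$

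### Proof of Theorem 3(b)

Whp all degrees are of order $\lambda$. Also, whp every ball of radius $\delta$ holds at most $\delta'\lambda$ vertices, where $\delta'\to0$ as $\delta\to0$. By Lemma 13, all but $\delta'\lambda$ neighbours of any vertex $x$ are anchored.

Send a unit flow from $x$ evenly to its anchored neighbours. Send it from each of them evenly into a sea block, and then onwards by Lemma 12. The last two stages have energy $o(1/\lambda)$. Hence, uniformly in $x$,
$$\frac1{\deg x}\le D(x)\le\frac{1+O(\delta')}{\deg x}.$$

For $0<a<1$, the expected number of vertices of degree at most $a\lambda$ is $n^{1-\alpha H(a)+o(1)}$. The same holds for degree exactly $\lfloor a\lambda\rfloor$. Markov's inequality and (10) give (U) and (L) with
$$U=\max_{0<a\le1}\Big(\frac1{a\lambda}+g\log n\Big)(1-\alpha H(a))\log n .$$
Since $\lambda g\log n\to(2/\alpha)\mathbf 1_{d=2}$, Proposition 9 gives the result. $\square$

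### Proof of Theorem 3(a)

Let $U_1$ and $U_2$ be the two terms in the maximum, and let $U=\max(U_1,U_2)$. Then $U\to\infty$, and
$$\exp(\lambda e^{-U_1})-1=e^\lambda/n,\qquad e^{U_2/2}=ne^{-\lambda}\lambda^{1-d}.\tag{11}$$
Adding $O(1/\lambda)$ to depths changes the quantity in (U) by $O(1)=o(U)$. In particular, $\Gamma$ is negligible.

*Condition (U).* Fix a small $\delta$ and a large $K$. Let $D'(x)$ be the resistance from $x$ to the vertices at distance at least $\delta$ from it. By Lemma 13, either $x$ is anchored, or this current ends at anchored vertices. So
$$D\le(1+1/K)D'+O(1/\lambda).$$
Also $D'\le2$ whenever it is finite. By Markov's inequality, it suffices to prove that
$$n\,\mathbb E^0\big[e^{-(1+1/K)^2U/D'(0)};\ D'(0)<\infty\big]\to0.\tag{12}$$

Condition on the process outside $B$. Call a location $y\in B(0,\delta)$ *weak* if $B(y,1)\setminus B$ holds fewer than $K$ points. Let $r$ be the supremum of $\|y\|$ over weak locations.

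If $\|y\|\ge\xi$, this crescent contains one of boundedly many fixed sets of volume $c\xi$. So $\mathbb P(r>\xi)\le C_Ke^{-c\lambda\xi}$. Since $r^d\le\delta r$ and $\delta$ is small,
$$\mathbb E\,e^{\lambda r^d}\le C_K,\qquad\mathbb E\,\lambda r^de^{\lambda r^d}\le C_K\lambda^{1-d}.$$

The number $j$ of neighbours of 0 that are not weak is conditionally Poisson. Its mean is between $\lambda(1-r^d)$ and $\lambda$. Each such neighbour contributes conductance at least $(1+1/K)^{-1}$ to $1/D'(0)$, through disjoint sets of edges. By (11), the event $j\ge1$ therefore contributes to (12) at most
$$C_K\,ne^{-\lambda}e^{-U/K}\big(\exp(\lambda e^{-U})-1\big)\le C_Ke^{-U/K}.$$

If $j=0$ and $D'(0)<\infty$, then 0 has a weak neighbour. This has probability at most $C_Ke^{-\lambda}\lambda^{1-d}$. Since $D'\le2$, (11) bounds its contribution by $C_Ke^{-U/K}$ as well. This proves (12).

*Condition (L).* If $U=U_2$, mark $x$ when it has a single neighbour, that neighbour is at distance between $1/\lambda$ and $2/\lambda$, and that neighbour has degree 2. This has probability of order $e^{-\lambda}\lambda^{1-d}$, and it forces $D(x)\ge2$. By (10) and (11), $2\log N=U_2+O(1)$.

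If $U=U_1$, let $j=\lceil\max(f,1)\rceil$. Mark $x$ when it has exactly $j$ neighbours, none within distance $\delta$. Then $D(x)\ge1/j$, and (10) gives
$$\frac{\log N}j=\log\frac\lambda j-\frac fj+O(1)=U_1+O(1).$$

In both cases $x$ has degree $o(\lambda)$, so it is not anchored. It is joined to a vertex at distance between $\delta$ and 2, which is anchored by Lemma 13. So $D(x)<\infty$, and (L) holds. Proposition 9 completes the proof. $\square$
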